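\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={5in, 8in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\Eq}{\operatorname{Eq}}

\title{Relative Finite Basis Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from an embedding argument of Aguilera and Massas for constructive quantum logic, we solve the finite basis problem for joins with a finitely generated variety, both for groups and for lattices.
We prove that the join of any finitely based variety of groups with the variety generated by a finite group is finitely based. Thus, for finite $A$, the laws of $G\times A$ are finitely based exactly when those of $G$ are.
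We prove the corresponding theorem for congruence distributive joins of finite signature. There, the finitely generated summand may be replaced by any finitely based variety with term finite principal congruences, such as that of Heyting algebras.
These results extend the theorems of Oates--Powell and Baker.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is prompted by the following question: \textit{If a theory is given by finitely many laws, do finitely many laws suffice for what it has in common with a finite structure?}
The laws common to two varieties $\mc V$ and $\mc W$ are those of their join $\mc V\vee\mc W$. We are therefore asking whether $\mc V\vee\var(A)$ is finitely based when $\mc V$ is finitely based and $A$ is finite.

The case in which $\mc V$ is trivial is a central topic of equational logic (see e.g., Drensky \cite{Dr26} for a survey). Oates and Powell \cite{OP64} proved that every finite group is finitely based. McKenzie \cite{Mc70} proved this for finite lattices, and Baker \cite{Ba77} for finite algebras of finite signature in congruence distributive varieties.
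Finite bases are, however, easily lost when varieties are combined. The product of two finitely based varieties of groups need not be finitely based (see Kleiman \cite{Kl73}). Neither need the join of two finitely based varieties of lattices, by examples of Baker and of J\'onsson \cite{Jo74}. For semigroups, our question has a negative answer even if $\mc V$ is also finitely generated (see Volkov \cite{Vo89}).

For groups, the finite basis problem for joins goes back at least to Bryant \cite{Br71}. He showed that joining with a nilpotent variety preserves finite bases, and he also treated varieties which are both nilpotent-by-abelian and abelian-by-nilpotent. Giri \cite{Gi74} considered summands satisfying a law $[[x_1,\dots,x_m],[x_{m+1},x_{m+2}]]=1$. None of these conditions holds in the symmetric group of degree four, or in any insoluble group.
The closest earlier work may be Bryant \cite{Br72}, which, as we recall it, deals with $\mc V\vee\var(A)$ for locally finite $\mc V$. We have not been able to consult that paper, and we claim no novelty in the locally finite case.

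For lattices, sufficient conditions for a join to be finitely based were given by J\'onsson \cite{Jo74}, Lee \cite{Le85}, and Kang \cite{Ka87}; see Jipsen and Rose \cite[Chapter 5]{JR92}. Galatos, Olson, and Raftery \cite{GOR08} obtained closure under joins inside varieties of residuated semilattices whose finitely subdirectly irreducible members form an elementary class.
To our knowledge, the question for an arbitrary finitely based $\mc V$ and an arbitrary finite $A$ has remained open, for lattices as well as for groups.

The difficulty is that nothing is known about the members of $\mc V$. For instance, $\mc V$ could be a Burnside variety of large exponent, which is not generated by its finite members.
A way around this is suggested by the work of Aguilera and Massas \cite{AM25}, who axiomatized the join of ortholattices and pseudo-complemented distributive lattices (which they call \textit{Heyting lattices}). They embed each model of their axioms into the product of two of its quotients, one from each variety. The first quotient is an ortholattice, and its structure is never analyzed. Instead, the axioms force enough distributivity \textit{along the kernel of the first quotient map} for the second to separate whatever the first identifies. A sequel \cite{AM26} does the same for orthomodular lattices and Heyting algebras.

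We follow this plan, with $\mc V$ in the role of ortholattices and $\var(A)$ in the role of Heyting lattices. The task is to find finitely many axioms which transfer the structure of $\var(A)$ to the kernel of the map onto the largest quotient in $\mc V$. Our main result is:

\begin{theorem}\label{ThmGroups}
Let $\mc V$ be a variety of groups and let $A$ be a finite group. Then $\mc V\vee\var(A)$ is finitely based if and only if $\mc V$ is finitely based.
\end{theorem}

In the congruence distributive setting, the method needs less than finite generation. The hypothesis below is recalled in Definition \ref{DefTFPC}.

\begin{theorem}\label{ThmCD}
Let $\mc V$ and $\mc W$ be finitely based varieties of the same finite signature whose join is congruence distributive. If $\mc W$ has term finite principal congruences, then $\mc V\vee\mc W$ is finitely based.
\end{theorem}

Let us record some consequences. A variety is \textit{hereditarily finitely based} if all its subvarieties are finitely based.

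\begin{corollary}\label{CorGroups}
Let $G$ be a group and let $A$ be a finite group.
\begin{enumerate}
\item $G\times A$ is finitely based if and only if $G$ is.
\item If $G$ is residually finite and $K$ is a finite normal subgroup, then $G$ is finitely based if and only if $G/K$ is.
\item If a variety of groups $\mc V$ is hereditarily finitely based, so is $\mc V\vee\var(A)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{CorLattices}
In a congruence distributive variety of finite signature, the join of a finitely based variety and a finitely generated variety is finitely based. In particular, this holds for lattices, ortholattices, and residuated lattices.
\end{corollary}

\begin{corollary}\label{CorHeyting}
Let $\mc W$ be a finitely based variety of Heyting algebras or of Heyting lattices. Let $\mc V$ be any finitely based variety of the same signature in which $\wedge$ and $\vee$ are lattice operations. Then $\mc V\vee\mc W$ is finitely based.
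\end{corollary}

Corollary \ref{CorHeyting} accounts for the existence of the finite axiomatizations in \cite{AM25,AM26}, though not for their explicit form. The theorems of Oates--Powell and Baker are used in our proofs, so we do not obtain new proofs of them.

We proceed in the following order. \S\ref{SectPrelim} fixes notation and lists the facts we need about groups. \S\ref{SectAxioms} introduces the axioms for a join of group varieties, and \S\ref{SectEmb} proves the embedding theorem for them. \S\ref{SectJoins} derives Theorem \ref{ThmGroups} and Corollary \ref{CorGroups}. \S\ref{SectCD}, which can be read independently, treats congruence distributive joins.

\section{Varieties of Groups}\label{SectPrelim}
We refer to Neumann \cite{Ne67} for background. A variety is \textit{finitely based} if finitely many laws define it, and a group $G$ is finitely based if the variety $\var(G)$ it generates is. We write $F_m$ for the free group of rank $m$.

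If $\mc V$ is a variety, the verbal subgroup $V(G)$ is the least normal subgroup of $G$ with quotient in $\mc V$. We use $W(G)$ and $U(G)$ similarly for varieties $\mc W$ and $\mc U$. Homomorphisms map $V(G)$ into $V(G')$. A finitely based variety $\mc V$ can be defined by one law $v=1$, and then $V(G)$ is generated by the values of $v$ in $G$. If $\mc U=\mc V\vee\mc W$ and $F$ is free, then
\[U(F)=V(F)\cap W(F).\]

Until the end of \S\ref{SectJoins}, we fix a finite group $A$ of order $a\geq 2$ and put $\mc W=\var(A)$. (Our statements are trivial if $a=1$.)

\begin{theorem}[Oates and Powell \cite{OP64}; see {\cite[Chapter 5]{Ne67}}]\label{ThmOP}
The variety $\mc W$ is finitely based and has only finitely many subvarieties.
\end{theorem}

By Birkhoff's construction of free algebras, $F_m/W(F_m)$ embeds into a finite power of $A$. In particular, $\mc W$ is locally finite. A subgroup of a finite power of $A$ has a normal series whose factors embed into $A$. Hence, by the Jordan--H\"older theorem, chief factors of finite groups in $\mc W$ have order at most $a$.

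We also need two classical facts about the Frattini subgroup $\Phi(B)$ of a finite group $B$ (see Huppert \cite[III.3--4]{Hu67}).

\begin{lemma}[Gasch\"utz]\label{LemGa}
Let $B$ be a finite group.
\begin{enumerate}
\item If $Z\leq K$ are normal subgroups of $B$, $Z\leq\Phi(B)$, and $K/Z$ is nilpotent, then $K$ is nilpotent.
\item If $\Phi(B)=1$, then every abelian normal subgroup of $B$ has a complement.
\end{enumerate}
\end{lemma}

\section{Axioms for the Join}\label{SectAxioms}
In this section and the next, $\mc V$ is defined by a law $v(x_1,\dots,x_k)=1$ and $\mc U=\mc V\vee\mc W$. Using Theorem \ref{ThmOP}, we fix a law $w(\bar y)=1$ defining $\mc W$, in variables different from the $x_i$. We set
\[t=(2a+1)a,\qquad N=(k+1)a^{4t}.\]
Observe that $N\geq a^{4t}$ and $N\geq (k+1)2^t+ta$.

\begin{definition}
A group $G$ satisfies \textup{(Ma)} if it satisfies the $k$ laws
\[v(x_1,\dots,x_i\,w(\bar y),\dots,x_k)=v(x_1,\dots,x_k),\qquad 1\leq i\leq k.\]
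It satisfies \textup{(Lo)} if every homomorphism $F_N\to G$ is trivial on $U(F_N)$.
\end{definition}

Axiom (Ma) says that $W(G)$ is \textit{marginal} for $v$, in the sense of P.~Hall. Axiom (Lo) says that $G$ satisfies the laws of $\mc U$ in $N$ variables. Both hold in $\mc U$: the two sides of a law in (Ma) equal $1$ in $\mc V$, and they coincide in $\mc W$.

\subsection{Properties of the axioms}
The point of (Ma) is that elements of $V(G)$ can be computed from data in $G/W(G)$.

\begin{lemma}\label{LemMa}
Suppose $G$ satisfies \textup{(Ma)}. If two homomorphisms $E\to G$ agree modulo $W(G)$, then they agree on $V(E)$.
\end{lemma}
\begin{proof}
By (Ma), a value of $v$ in $G$ is unchanged when an argument is multiplied on the right by a value of $w$, and hence also by the inverse of such a value. So $v(g_1,\dots,g_k)$ depends only on the cosets $g_iW(G)$. The two homomorphisms thus agree on all values of $v$ in $E$, and these generate $V(E)$.
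\end{proof}

\begin{lemma}\label{LemFinite}
The conjunction of \textup{(Ma)} and \textup{(Lo)} is equivalent to \textup{(Ma)} together with finitely many laws in $N$ variables.
\end{lemma}
\begin{proof}
Let $G=F_N/K$ be the free group of rank $N$ in the variety defined by (Ma), so that $K\leq U(F_N)$. Since $G/W(G)$ is finite, $v$ takes only finitely many values in $G$, by the previous proof. Hence $V(F_N)/K=V(G)$ is finitely generated. Its subgroup $U(F_N)/K$ has finite index, because $W(F_N)$ has finite index in $F_N$. So $U(F_N)/K$ is generated by the cosets of finitely many words $u_1,\dots,u_s$. In the presence of (Ma), the laws $u_1=\dots=u_s=1$ are equivalent to (Lo).
\end{proof}

\section{The Embedding Theorem for Groups}\label{SectEmb}
We now show that these axioms are complete.

\begin{theorem}[The Embedding Theorem for Groups]\label{ThmEmb}
Every group satisfying \textup{(Ma)} and \textup{(Lo)} belongs to $\mc U$. Equivalently, if $G$ is a free group of the variety defined by these axioms, then the natural map
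\[G\to G/V(G)\times G/W(G)\]
is an embedding.
\end{theorem}

The two forms are equivalent because such a free group is $F/K$ with $F$ free and $K\leq U(F)$, and the kernel of the displayed map is $U(F)/K$.

The first lemmas below adapt tools from the proofs of Theorem \ref{ThmOP} by Oates and Powell and by Kov\'acs and Newman \cite{KN66}: generation by many normal subgroups, and deletion of variables (see \cite[Chapters 3 and 5]{Ne67}). In those proofs, a long commutator vanishes because it lies in a nilpotent subgroup. Here $G$ need not be nilpotent or finite in any useful place, and we can only control $G/W(G)$. We shall therefore cut the commutator into boundedly generated pieces, each lying in the verbal subgroup for $\mc V$, and show that each piece is an instance of a law of $\mc U$ in $N$ variables.

\subsection{Frames}
We write $[t]=\{1,\dots,t\}$.

\begin{definition}
A \textit{frame} in a finite group $B$ is a sequence $K_0,K_1,\dots,K_t$ of normal subgroups, all containing $K_0$, such that:
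\begin{enumerate}
\item $K_0$ is nilpotent;
\item $K_i/K_0$ is perfect (possibly trivial) for each $i\in[t]$;
\item $[K_i,K_j]\leq K_0$ for distinct $i,j\in[t]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LemFrame}
Let $B\in\mc W$ be a finite group which cannot be generated by $a^{4t}$ elements. Then there are a frame $K_0,\dots,K_t$ in $B$ and subgroups $L,M_1,\dots,M_t$ of $B$ such that $B=\langle L,M_1,\dots,M_t\rangle$ and, for each $i\in[t]$,
\[M_i\leq K_i,\qquad |K_i:K_0|\leq a,\qquad \langle L,M_j: j\neq i\rangle\neq B.\]
\end{lemma}
\begin{proof}
Let $Q=B/\Phi(B)$. Then $\Phi(Q)=1$, and $Q$ needs as many generators as $B$. The socle $S$ of $Q$ is a direct product of minimal normal subgroups, say $s$ of them, each of order at most $a$.

Let $C$ be the centralizer of $S$ in $Q$. By Lemma \ref{LemGa}, the abelian normal subgroup $C\cap S$ has a complement $Q_0$, and $C=(C\cap S)(C\cap Q_0)$. The group $C\cap Q_0$ is normalized by $Q_0$ and centralized by $C\cap S$, so it is normal in $Q$. It meets the socle trivially, so it is trivial. Thus $C\leq S$, and
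\[|Q|\leq |S|\cdot|\operatorname{Aut}S|\leq |S|!.\]
It follows that $Q$ can be generated by at most $\log_2(|S|!)\leq|S|^2\leq a^{2s}$ elements, whence $s>2t$. We can therefore choose $t$ of the direct factors, $S_1,\dots,S_t$, which are all abelian or all non-abelian. Let $M_i$ be the preimage of $S_i$ in $B$.

Suppose they are abelian. Let $L$ be the preimage of a complement to $S_1\times\dots\times S_t$, and let $K_0=K_1=\dots=K_t=M_1\cdots M_t$. This group is nilpotent by Lemma \ref{LemGa}. The subgroup $\langle L,M_j:j\neq i\rangle$ has index $|S_i|>1$, as required.

Suppose they are non-abelian. Let $K_0=\Phi(B)$ and $K_i=M_i$; this is a frame. Choose a non-trivial Sylow subgroup $P_i$ of each $S_i$. It is not normal in $S_i$, which is a product of non-abelian simple groups. Let $L$ be the preimage of $\bigcap_i N_Q(P_i)$. For $g\in Q$, there are $s_i\in S_i$ with $P_i^g=P_i^{s_i}$. As distinct $S_i$ commute, $g(s_1\cdots s_t)^{-1}$ normalizes every $P_i$. Hence $B=LM_1\cdots M_t$. Finally, the image of $\langle L,M_j:j\neq i\rangle$ in $Q$ normalizes $P_i$, so this subgroup is proper.
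\end{proof}

\subsection{Typed words}
\begin{definition}
A \textit{typed free group} is a free group $E$ with a finite basis in which each letter $x$ is assigned a \textit{type} $\tau(x)\subseteq[t]$. For $i\in[t]$, the endomorphism $\delta_i$ sends $x$ to $1$ if $i\in\tau(x)$ and fixes $x$ otherwise. For arbitrary $e\in E$ we put
\[\tau(e)=\{i\in[t]:\delta_i(e)=1\}.\]
A homomorphism $\psi:E\to B$ \textit{respects} a frame $K_0,\dots,K_t$ in $B$ if $\psi(x)\in K_i$ for all letters $x$ and all $i\in\tau(x)$.
\end{definition}

The $\delta_i$ are idempotent and commute with one another. The kernel of $\delta_i$ is the normal closure of the letters it deletes. So if $\psi$ respects a frame, then $\psi(e)\in K_i$ for all $e\in E$ and $i\in\tau(e)$.

By a \textit{commutator} we mean a letter, the inverse of a letter, or an expression $[c,c']$ where $c$ and $c'$ are commutators. It \textit{covers} $J\subseteq[t]$ if $J$ is contained in the union of the types of its letters.

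\begin{lemma}\label{LemCover}
Every $e\in E$ lies in the subgroup generated by the commutators which cover $\tau(e)$.
\end{lemma}
\begin{proof}
Let $C_J$ be the subgroup generated by the commutators covering $J$. It is normal, since $c^x=c[c,x]$, and $C_\emptyset=E$. The map $\delta_j$ kills the commutators covering $\{j\}$ and fixes the others. Hence $e\equiv\delta_j(e)$ modulo $C_{J\cup\{j\}}$ whenever $e\in C_J$. The lemma follows by adding the elements of $\tau(e)$ to $J$ one at a time.
\end{proof}

The next lemma says that words of large type vanish under a homomorphism respecting a frame, and that they do so as instances of laws of $\mc W$.

\begin{lemma}\label{LemLift}
Let $B\in\mc W$ be generated by $m$ elements. Let $E$ be a typed free group whose letters have types of size at most $r$, where $r\geq1$, and suppose $\psi:E\to B$ respects a frame in $B$. Then there are homomorphisms
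\[E\xrightarrow{\ \lambda\ }F_m\xrightarrow{\ \rho\ }B\]
such that $\psi=\rho\lambda$ and $\lambda(e)\in W(F_m)$ whenever $|\tau(e)|\geq(r+1)a$. In particular, $\psi(e)=1$ for all such $e$.
\end{lemma}
\begin{proof}
Let $\rho:F_m\to B$ be onto. It induces a surjection $\pi:F_m/W(F_m)\to B$. Choose a subgroup $P$ of the finite group $F_m/W(F_m)$ which is minimal subject to $\pi(P)=B$. The kernel of $\pi|_P$ lies in every maximal subgroup of $P$, by minimality, and so in $\Phi(P)$. By Lemma \ref{LemGa}, the preimages in $P$ of the members of the given frame form a frame $\tilde K_0,\dots,\tilde K_t$.

Since $E$ is free, we can lift $\psi$ to $\tilde\psi:E\to P$, and then lift $\tilde\psi$ to $\lambda:E\to F_m$. Then $\psi=\rho\lambda$ and $\tilde\psi$ respects the new frame. Let $|\tau(e)|\geq(r+1)a$. We must show that $\tilde\psi(e)=1$. As $P$ embeds into a power of $A$, it is enough to show that $\varphi\tilde\psi(e)=1$ for each homomorphism $\varphi:P\to A$.

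The groups $Y_i=\varphi(\tilde K_i)$ form a frame in $Y=\varphi(P)$. If $Y_i$ is soluble, then $Y_i=Y_0$, because $Y_i/Y_0$ is perfect. For each insoluble $Y_i$, choose $y_i\in Y_i$ outside the largest soluble normal subgroup of $Y$. For $i\neq j$, the normal subgroup $Y_i\cap Y_j$ has its derived subgroup inside $Y_0$, so it is soluble. Hence the $y_i$ are distinct, and there are at most $a$ of them. Consequently,
\[J=\{i\in\tau(e):Y_i=Y_0\}\]
has at least $ra$ elements.

A commutator $c$ covering $\tau(e)$ thus contains at least $a$ letters whose types meet $J$, and $\varphi\tilde\psi$ maps each of them into $Y_0$. The terms $\gamma_p(Y_0)$ of the lower central series are normal in $Y$ and satisfy $[\gamma_p(Y_0),\gamma_q(Y_0)]\leq\gamma_{p+q}(Y_0)$. It follows that $\varphi\tilde\psi(c)\in\gamma_a(Y_0)$. This group is trivial, as $Y_0$ is nilpotent of order at most $a$. Lemma \ref{LemCover} now gives $\varphi\tilde\psi(e)=1$.
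\end{proof}

On any typed free group $E$, we define maps (not homomorphisms)
\[D_i(e)=e\,\delta_i(e)^{-1},\qquad D=D_t\circ\dots\circ D_1.\]

\begin{lemma}\label{LemD}
Let $E$ be a typed free group and $e,e'\in E$.
\begin{enumerate}
\item $\tau(D(e))=[t]$.
\item If $e\equiv e'$ modulo $V(E)$, then $D(e)\equiv D(e')$ modulo $V(E)$.
\item A homomorphism of typed free groups which commutes with all the $\delta_i$ commutes with $D$.
\item We can write $e=\prod_{I\subseteq[t]}e_I$, in an order independent of $e$, so that $\delta_i(e_I)=1$ for $i\in I$ and $\delta_i(e_I)=e_I$ for $i\notin I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\delta_i$ commutes with each $D_j$, and $\delta_i(D_i(e))=1$ for all $e$. This gives (1). Item (2) holds because $V(E)$ is fully invariant, and (3) is immediate.

For (4), write $e=D_1(e)\,\delta_1(e)$. The first factor is killed by $\delta_1$ and the second is fixed by it. Split each factor in the same way using $\delta_2$, and continue up to $\delta_t$. Since the $\delta_i$ commute, the properties obtained at earlier steps are retained.
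\end{proof}

\subsection{Proof of Theorem \ref{ThmEmb}}
Suppose that $G$ satisfies (Ma) and (Lo), but $G\notin\mc U$. For a homomorphism $\eta$ into $G$, we write $\bar\eta$ for its composite with $G\to G/W(G)$.

There are a free group $F$ of finite rank, a word $u\in U(F)$, and a homomorphism $\eta:F\to G$ with $\eta(u)\neq1$. The group $B=\bar\eta(F)$ is finite, since it is a finitely generated member of $\mc W$. We choose $F$, $u$, and $\eta$ so that $|B|$ is as small as possible.

\begin{claim}\label{ClaimGen}
If $F'$ is free of finite rank and $\eta':F'\to G$ satisfies $\bar\eta'(F')=B$, then $\eta'(u')\neq1$ for some $u'\in U(F')$.
\end{claim}
\begin{proof}
Choose $\mu:F\to F'$ with $\bar\eta'\mu=\bar\eta$, and let $u'=\mu(u)$. Since $u\in V(F)$, Lemma \ref{LemMa} gives $\eta'(u')=\eta(u)\neq 1$.
\end{proof}

By Claim \ref{ClaimGen} and (Lo), $B$ cannot be generated by $N$ elements. So Lemma \ref{LemFrame} applies, and yields a frame $K_0,\dots,K_t$ and subgroups $L,M_1,\dots,M_t$.

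Using Claim \ref{ClaimGen} again, we may assume that $F$ has one letter of type $\emptyset$ for each element of $L$ and one letter of type $\{i\}$ for each element of $M_i$, and that $\bar\eta$ sends each letter to the corresponding element. Then $\bar\eta:F\to B$ respects the frame.

\begin{claim}\label{ClaimOne}
$\eta(D(u))=\eta(u)$.
\end{claim}
\begin{proof}
The image of $\bar\eta\delta_i$ is $\langle L,M_j:j\neq i\rangle$, a proper subgroup of $B$. By the minimality of $|B|$, the homomorphism $\eta\delta_i$ is trivial on $U(F)$. So for $f\in U(F)$ we have $\eta(D_i(f))=\eta(f)$, and also $D_i(f)\in U(F)$. Apply this for $i=1,\dots,t$ in turn.
\end{proof}

\begin{claim}\label{ClaimTwo}
For all $f_0,\dots,f_k\in F$ and $\varepsilon=\pm1$,
\[\eta\big(D(f_0\,v(f_1,\dots,f_k)^\varepsilon)\big)=\eta\big(D(f_0)\big).\]
\end{claim}
\begin{proof}
Write $f_j=\prod_I f_{j,I}$ as in Lemma \ref{LemD}(4). Let $E$ be the typed free group with letters $x_{j,I}$ of type $I$, for $0\leq j\leq k$ and $I\subseteq[t]$. Define $\sigma:E\to F$ by $\sigma(x_{j,I})=f_{j,I}$. This homomorphism commutes with all the $\delta_i$. Put $z_j=\prod_Ix_{j,I}$, so that $\sigma(z_j)=f_j$, and let
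\[e=D(z_0)^{-1}\,D\big(z_0\,v(z_1,\dots,z_k)^\varepsilon\big).\]
By Lemma \ref{LemD}, we have $e\in V(E)$ and $\tau(e)=[t]$, and the claim is equivalent to $\eta\sigma(e)=1$.

We first remove the letters of large type. Lemma \ref{LemLift}, applied to $\bar\eta:F\to B$ with $r=1$, shows that $\bar\eta(f_{j,I})=1$ whenever $|I|\geq2a$. Let $E'\leq E$ be generated by the letters $x_{j,I}$ with $|I|<2a$. Let $\kappa:E\to E'$ delete all other letters, and put $e'=\kappa(e)$. Then $e'\in V(E')$, and $\tau(e')=[t]$ because $\kappa$ commutes with the $\delta_i$. The homomorphisms $\eta\sigma$ and $\eta\sigma\kappa$ agree modulo $W(G)$, so Lemma \ref{LemMa} gives
\begin{equation}\label{eqRemove}
\eta\sigma(e)=\eta\sigma(e').
\end{equation}

Next, we pass to a subgroup with few generators. Let $H\leq B$ be generated by all the $\bar\eta(f_{j,I})$, together with a transversal for $K_0$ in $K_i$ for each $i\in[t]$. These are at most $(k+1)2^t+ta\leq N$ elements. Because of the transversals,
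\[(H\cap K_i)/(H\cap K_0)\cong K_i/K_0,\]
so the groups $H\cap K_i$ form a frame in $H$. The restriction $\psi:E'\to H$ of $\bar\eta\sigma$ respects this frame, since $\delta_i(f_{j,I})=1$ for $i\in I$.

We now apply Lemma \ref{LemLift} to $\psi$, with $m=N$ and $r=2a$. As $|\tau(e')|=t=(r+1)a$, we obtain a factorization $\psi=\rho\lambda$ through $F_N$ with $\lambda(e')\in W(F_N)$. We also have $\lambda(e')\in V(F_N)$, because $e'\in V(E')$. Therefore
\[\lambda(e')\in U(F_N).\]
Lift $\rho:F_N\to H\leq G/W(G)$ to $\hat\rho:F_N\to G$. By (Lo), $\hat\rho\lambda(e')=1$. On $E'$, the homomorphisms $\hat\rho\lambda$ and $\eta\sigma$ agree modulo $W(G)$. So $\eta\sigma(e')=1$ by Lemma \ref{LemMa}, and the claim follows from \eqref{eqRemove}.
\end{proof}

The word $u$ lies in $V(F)$, so it is a product of values of $v$ and their inverses. Removing these factors one at a time by Claim \ref{ClaimTwo}, we get $\eta(D(u))=\eta(D(1))=1$. By Claim \ref{ClaimOne}, $\eta(u)=1$. This contradiction proves the theorem. \qed

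\section{Joins of Group Varieties}\label{SectJoins}
\subsection{Proof of Theorem \ref{ThmGroups}}
Suppose that $\mc V$ is finitely based. By Theorem \ref{ThmEmb}, the axioms (Ma) and (Lo) define $\mc V\vee\mc W$. By Lemma \ref{LemFinite}, they amount to finitely many laws.

The converse is a standard argument (cf.\ Bryant \cite{Br71}). Suppose that $\mc V\vee\mc W$ is finitely based. The lattice of varieties of groups is modular, so the interval $[\mc V,\mc V\vee\mc W]$ is isomorphic to $[\mc V\cap\mc W,\mc W]$. The latter is finite by Theorem \ref{ThmOP}. For each $\mc Y\neq\mc V$ in the former, choose a law of $\mc V$ which fails in $\mc Y$. Together with a finite basis for $\mc V\vee\mc W$, these laws define a member of the interval different from every such $\mc Y$. Hence they define $\mc V$. \qed

\subsection{Proof of Corollary \ref{CorGroups}}
Item (1) holds because $\var(G\times A)=\var(G)\vee\var(A)$.

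For (2), choose a normal subgroup $H$ of finite index with $H\cap K=1$. Then $G$ embeds into $G/K\times G/H$, so $\var(G)=\var(G/K)\vee\var(G/H)$, and Theorem \ref{ThmGroups} applies.

For (3), let $\mc X\subseteq\mc V\vee\mc W$. By modularity,
\[\mc X\vee\mc W=\big(\mc V\cap(\mc X\vee\mc W)\big)\vee\mc W.\]
The right-hand side is finitely based by one direction of Theorem \ref{ThmGroups}. So $\mc X$ is finitely based by the other. \qed

\section{Congruence Distributive Joins}\label{SectCD}
We now work with algebras of a fixed finite signature. For a set $Z$ of pairs in an algebra $L$, we write $\Eq(Z)$ for the equivalence relation and $\Cg(Z)$ for the congruence it generates. If $T$ is a set of terms $s(x,\bar y)$, we put
\[T[Z]=\big\{(s(z,\bar c),s(z',\bar c)):s\in T,\ (z,z')\in Z,\ \bar c\text{ in }L\big\}.\]

\begin{definition}[Clark, Davey, Freese, and Jackson \cite{CDFJ04}]\label{DefTFPC}
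A variety $\mc W$ has \textit{term finite principal congruences} if there is a finite set $T$ of terms such that $\Cg(Z)=\Eq(T[Z])$ for every $L\in\mc W$ and every set $Z$ consisting of one pair in $L$.
\end{definition}

The equality then holds for all $Z\subseteq L^2$, since joins of congruences are computed as joins of equivalence relations.

Let $\mc V$ and $\mc W$ be as in Theorem \ref{ThmCD}, and let $\mc U=\mc V\vee\mc W$. We use two results of J\'onsson \cite{Jo67}. First, every subdirectly irreducible member of $\mc U$ lies in $\mc V$ or in $\mc W$. Second, there are terms $d_0,\dots,d_n$ for which $\mc U$ satisfies the following laws (Jo):
\begin{gather*}
d_0(x,y,z)=x,\qquad d_n(x,y,z)=z,\qquad d_i(x,y,x)=x\quad(i\leq n),\\
d_i(x,x,y)=d_{i+1}(x,x,y)\quad(i<n\text{ even}),\\
d_i(x,y,y)=d_{i+1}(x,y,y)\quad(i<n\text{ odd}).
\end{gather*}
The following way of using these terms is familiar from proofs of Baker's theorem.

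\begin{lemma}\label{LemJo}
Let $L$ satisfy \textup{(Jo)} and let $b,c\in L$.
\begin{enumerate}
\item If an equivalence relation relates $d_i(b,b,c)$ to $d_i(b,c,c)$ for every $i$, then it relates $b$ to $c$.
\item If $b\neq c$ and $(b,c)\in\Eq(Z)$, then $d_i(b,z,c)\neq d_i(b,z',c)$ for some $i$ and some $(z,z')\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the hypothesis and (Jo) put all the elements $d_i(b,b,c)$ and $d_i(b,c,c)$ in one class, and $b$ and $c$ are among them. If (2) failed, each map $z\mapsto d_i(b,z,c)$ would be constant on the classes of $\Eq(Z)$. Then (1), applied to equality, would give $b=c$.
\end{proof}

\subsection{Two definable relations}
Fix $T$ as in Definition \ref{DefTFPC}; we may assume it contains the term $x$. Let $T^+$ consist of the members of $T$ and the terms $d_i(y',s(x,\bar y),y'')$, where $s\in T$, $i\leq n$, and $y',y''$ are new variables. Fix also finite bases for $\mc V$ and $\mc W$.

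Given any algebra $L$, let $X_L$ be the set of pairs obtained by evaluating in $L$ the two sides of a law in the basis for $\mc V$. Define $Y_L$ in the same way for $\mc W$. We put
\[R_L=T^+[X_L],\qquad\alpha_L=\Eq(R_L).\]
We let $\beta_L$ be the set of pairs $(b,c)$ such that
\[d_i(p,z,q)=d_i(p,z',q)\]
for all $i\leq n$, all $(p,q)\in T^+[\{(b,c)\}]$, and all $(z,z')\in R_L$.

The relations $Y_L$, $R_L$, and $\beta_L$ are defined by first-order formulas which do not depend on $L$. A surjective homomorphism $h:L\to B$ maps $X_L$ onto $X_B$, $R_L$ onto $R_B$, and $T^+[Z]$ onto $T^+[h(Z)]$; the same holds for $T[Z]$.

\begin{lemma}\label{LemDefinable}
Let $L\in\mc U$. Then $\alpha_L=\Cg(X_L)$, and $\beta_L$ is a congruence with $L/\beta_L\in\mc W$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the set of congruences $\theta$ such that $L/\theta$ is subdirectly irreducible and not in $\mc V$. Let $\theta_0=\bigcap\Theta$, with $\theta_0=L^2$ if $\Theta$ is empty. Each of these quotients lies in $\mc W$, so $L/\theta_0\in\mc W$. Every congruence with subdirectly irreducible quotient contains $\theta_0$ or $\Cg(X_L)$. Hence
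\begin{equation}\label{eqDisjoint}
\theta_0\cap\Cg(X_L)\text{ is the equality relation.}
\end{equation}

Clearly $\alpha_L\subseteq\Cg(X_L)$. Conversely, let $(b,c)\in\Cg(X_L)$. Applying the defining property of $T$ in $L/\theta_0$, we get
\[(b,c)\in\Eq(\theta_0\cup T[X_L]).\]
Consider the map $g_i(z)=d_i(b,z,c)$. All its values are congruent to $d_i(b,z,b)=b$ modulo $\Cg(X_L)$. By \eqref{eqDisjoint}, it therefore identifies any two $\theta_0$-related elements. It also sends pairs in $T[X_L]$ to pairs in $R_L$. So $(g_i(b),g_i(c))\in\alpha_L$ for each $i$, and $(b,c)\in\alpha_L$ by Lemma \ref{LemJo}(1). This proves the first assertion for every member of $\mc U$.

It remains to show that $\beta_L=\theta_0$. Let $(b,c)\in\theta_0$, $(p,q)\in T^+[\{(b,c)\}]$, and $(z,z')\in R_L$. Then $(p,q)\in\theta_0$, so $d_i(p,z,q)$ and $d_i(p,z',q)$ are both congruent to $p$ modulo $\theta_0$. They are also congruent to each other modulo $\Cg(X_L)$. By \eqref{eqDisjoint} they are equal, so $(b,c)\in\beta_L$.

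Now let $(b,c)\notin\theta_0$. Choose $\theta\in\Theta$ such that $b$ and $c$ have distinct images $b'$ and $c'$ in $B=L/\theta$. Let $\mu$ be the least non-trivial congruence of $B$, and choose $(m,m')\in\mu$ with $m\neq m'$. Since $B\in\mc W$, we have $(m,m')\in\Eq(T[\{(b',c')\}])$. By Lemma \ref{LemJo}(2), there are $j$ and $(s,s')\in T[\{(b',c')\}]$ such that
\[p=d_j(m,s,m')\quad\text{and}\quad q=d_j(m,s',m')\]
are distinct. The pair $(p,q)$ lies in $T^+[\{(b',c')\}]$. It also lies in $\mu$, since both entries are congruent to $m$ modulo $\mu$.

As $B\notin\mc V$, we have $\mu\subseteq\Cg(X_B)=\Eq(R_B)$. A second application of Lemma \ref{LemJo}(2) gives $i$ and $(z,z')\in R_B$ with $d_i(p,z,q)\neq d_i(p,z',q)$. Lifting $(p,q)$ to $T^+[\{(b,c)\}]$ and $(z,z')$ to $R_L$, we conclude that $(b,c)\notin\beta_L$.
\end{proof}

We have not shown that $\alpha_L$ is first-order definable. Nevertheless, one sentence suffices to make it a congruence. A \textit{basic translation} is a unary map obtained from a basic operation by fixing all arguments but one. For $\ell\in\mathbb N$, consider:
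\begin{itemize}
\item[(Tr$_\ell$)] If $(z,z')\in R_L$ and $g$ is a basic translation, then $g(z)$ and $g(z')$ are joined by a path of at most $\ell$ steps in $R_L\cup R_L^{-1}$.
\item[(Co)] The relation $\beta_L$ is a congruence containing $Y_L$.
\end{itemize}
Both are first-order sentences, because the signature is finite.

\begin{lemma}\label{LemValid}
The variety $\mc U$ satisfies \textup{(Co)}, and it satisfies \textup{(Tr$_\ell$)} for some $\ell$.
\end{lemma}
\begin{proof}
Lemma \ref{LemDefinable} gives (Co). Suppose every (Tr$_\ell$) fails in $\mc U$. There are finitely many basic operations and argument positions, so one of each is responsible for infinitely many failures. By compactness, there are $L\in\mc U$, $(z,z')\in R_L$, and a basic translation $g$ such that no finite path joins $g(z)$ to $g(z')$. Then $\alpha_L$ is not a congruence, contrary to Lemma \ref{LemDefinable}.
\end{proof}

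\subsection{Proof of Theorem \ref{ThmCD}}
Fix $\ell$ as in Lemma \ref{LemValid}. The following is our counterpart of the Ex-Embedding Theorem of \cite{AM25}.

\begin{theorem}[The Distributive Embedding Theorem]\label{ThmEmbCD}
Let $L$ satisfy \textup{(Jo)}, \textup{(Tr$_\ell$)}, and \textup{(Co)}. Then $\alpha_L$ and $\beta_L$ are congruences, $L/\alpha_L\in\mc V$, $L/\beta_L\in\mc W$, and the natural map
\[L\to L/\alpha_L\times L/\beta_L\]
is an embedding.
\end{theorem}
\begin{proof}
By (Tr$_\ell$), the equivalence relation $\alpha_L$ is preserved by basic translations, so it is a congruence. It contains $X_L$, since $x\in T$. Hence $L/\alpha_L\in\mc V$. The assertions about $\beta_L$ follow from (Co).

Suppose $b\neq c$ and $(b,c)\in\alpha_L$. By Lemma \ref{LemJo}(2), there are $i$ and $(z,z')\in R_L$ with $d_i(b,z,c)\neq d_i(b,z',c)$. Since $(b,c)\in T^+[\{(b,c)\}]$, this shows that $(b,c)\notin\beta_L$.
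\end{proof}

By Lemma \ref{LemValid} and Theorem \ref{ThmEmbCD}, the members of $\mc U$ are exactly the models of the conjunction of (Jo), (Tr$_\ell$), and (Co). By compactness, this sentence follows from finitely many laws of $\mc U$. Those laws form a basis, which proves Theorem \ref{ThmCD}. \qed

\subsection{Finite algebras and intuitionistic logic}
\begin{proof}[Proof of Corollary \ref{CorLattices}]
A finitely generated congruence distributive variety of finite signature is finitely based, by Baker \cite{Ba77}. It has term finite principal congruences, by a theorem of Wang \cite{Wa90}; see Davey, Jackson, Mar\'oti, and McKenzie \cite{DJMM08} for this formulation and another proof. So Theorem \ref{ThmCD} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorHeyting}]
All members of $\mc V\vee\mc W$ have lattice reducts, so the join is congruence distributive. The relation $(b,c)\in\Cg(\{(z,z')\})$ is first-order definable in $\mc W$. For Heyting algebras, it is expressed by $(z\leftrightarrow z')\leq(b\leftrightarrow c)$; for Heyting lattices, see Lakser \cite{La73}. By Mal'cev's description of principal congruences, each instance of this relation is witnessed by a finite chain of polynomial images of $(z,z')$. By compactness, finitely many terms suffice for all such chains in $\mc W$. Thus $\mc W$ has term finite principal congruences, and Theorem \ref{ThmCD} applies.
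\end{proof}

\section{Conclusions}
For groups and in congruence distributive varieties, the question with which we began has a positive answer. In both proofs, the only information used about $\mc V$ is a finite list of its laws. All the structure theory takes place in the other summand, and finitely many axioms carry it over to the kernel of the map onto the quotient in $\mc V$. The semigroup examples show that some hypothesis on the ambient variety is needed. We close with three questions about how far the method goes.

\begin{question}
Does Theorem \ref{ThmGroups} hold for associative rings and for Lie rings?
\end{question}

\begin{question}
Does Corollary \ref{CorLattices} extend to congruence meet-semidistributive varieties, if the finitely generated summand has a finite bound on the size of its subdirectly irreducible members?
\end{question}

\begin{question}
Can the number $N$ in axiom (Lo) be bounded by a polynomial in $k$ and $|A|$?
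\end{question}

\end{document}
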